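\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ux}{\underline{x}}
\newcommand{\be}{\mathbf{e}}
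\newcommand{\bj}{\mathbf{j}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\noindent\textbf{Proof:} }
\newcommand{\Pfof}[1]{\noindent\textbf{Proof of #1:} }
\newcommand{\cqfd}{\qed\medskip}

\begin{document}

\title{On the analyticity of electronic reduced densities\\
for general states and moving nuclei.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduced densities and density matrices of a molecular bound state are known to be real analytic away from collisions. We remove the assumption that the state is an eigenfunction. For fixed nuclei, an exponential moment of the square root of the energy suffices. For point nuclei moving along trajectories of Gevrey class $2$, every exponentially decaying initial state, pure or mixed and however rough, has this analyticity property at all later times. Both exponential weights and the Gevrey index $2$ are optimal. In particular, the conjectured spatial analyticity of the time-dependent density holds for analytic nuclear motions and fails for certain smooth ones.
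\end{abstract}

\section{Introduction.}\label{s:intro}

Density functional methods replace the wave function of a molecule by a few reduced quantities, whose regularity then matters. Real analyticity is especially useful, because it implies that the density in one small ball determines the density everywhere. For bound states and clamped nuclei this property is well established. Our aim is to find out for which other states, and for which motions of the nuclei, it persists.

Let $N\geq2$ and $L\geq1$. Given charges $Z_1,\dots,Z_L>0$ at distinct points $R_1,\dots,R_L\in\R^3$, the electronic Hamiltonian is
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad V(x)=-\sum_{j=1}^N\sum_{\ell=1}^L\frac{Z_\ell}{|x_j-R_\ell|}+\sum_{j<j'}\frac1{|x_j-x_{j'}|},
\end{equation}
where $x=(x_1;\dots;x_N)\in\R^{3N}$. We omit the repulsion of the nuclei, which does not depend on $x$. We write $\cW_n=\mathrm W^{n,2}(\R^{3N})$. The operator $H$ is self-adjoint in $\cW_0=\rL^2(\R^{3N})$ with domain $\cW_2$.

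A \emph{state} is a nonnegative trace class operator $\Gamma=\sum_\iota|\psi_\iota\rangle\langle\psi_\iota|$ on $\cW_0$. For a self-adjoint operator $F\geq0$, we set $\Tr(F\Gamma)=\sum_\iota\|F^{1/2}\psi_\iota\|^2\in[0;+\infty]$. For $0<k<N$, the reduced density, the reduced density matrix and the current density of $\Gamma$ are
\begin{gather*}
\rho_k(\ux)=\sum_\iota\int_{\R^{3(N-k)}}|\psi_\iota(\ux;y)|^2\,dy,\qquad
\gamma_k(\ux;\ux')=\sum_\iota\int_{\R^{3(N-k)}}\overline{\psi_\iota(\ux;y)}\,\psi_\iota(\ux';y)\,dy,\\
\bj(z)=\sum_\iota\Im\int_{\R^{3(N-1)}}\overline{\nabla_z\psi_\iota(z;y)}\,\psi_\iota(z;y)\,dy .
\end{gather*}
Here $\rho_k\in\rL^1(\R^{3k})$ and $\gamma_k\in\rL^2(\R^{6k})$, while $\bj$ is defined on any open set on which $\sum_\iota\int|\nabla_z\psi_\iota|^2\,dy$ is locally integrable. We call $\rho=\rho_1$ the density. We write $\rho_k[\psi]$, etc., when $\Gamma=|\psi\rangle\langle\psi|$.

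Let $\cU_k^{(1)}$ be the set of $\ux=(x_1;\dots;x_k)\in\R^{3k}$ such that $x_1,\dots,x_k,R_1,\dots,R_L$ are pairwise distinct. Let $\cU_k^{(2)}$ be the set of $(\ux;\ux')\in\R^{6k}$ such that $x_1,\dots,x_k,x_1',\dots,x_k',R_1,\dots,R_L$ are pairwise distinct. We say that $\Gamma$ \emph{has analytic reductions} if, for all $0<k<N$, $\rho_k$ is real analytic on $\cU_k^{(1)}$ and $\gamma_k$ is real analytic on $\cU_k^{(2)}$, and if $\bj$ is defined and real analytic on $\cU_1^{(1)}$. Our starting point is the following result of Jecko and No\^us.

\begin{theorem}\label{th:known}{\rm\cite{jn1}}.
If $\psi$ is an eigenfunction of $H$, then $|\psi\rangle\langle\psi|$ has analytic reductions.
\end{theorem}

The case of $\rho_1$ goes back to \cite{fhhs1,fhhs2}, with a second proof in \cite{j}, and that of $\gamma_1$ to \cite{hs}. By \cite{jn2}, $\gamma_{N-1}$ is not smooth near any point of $\cU^{(1)}_{N-1}\times\cU^{(1)}_{N-1}$ outside $\cU^{(2)}_{N-1}$. An extension of Theorem~\ref{th:known} to general states is suggested in \cite{jn1}.

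For solutions of the time-dependent Schr\"odinger equation, the spatial analyticity of the density was conjectured in \cite{z1,z2}. It is sometimes called the time-dependent holographic electron density theorem. Lauritsen, Lewin and Oldenburg \cite{llo1,llo2} recently proved it for external potentials that are analytic everywhere in space and for initial data that are analytic in the centre of mass. They allow very general interactions and need only continuity in time, but point nuclei are excluded. The case of smoothly moving point nuclei is listed as an open problem in \cite{llo2}, where it is formulated on the torus. Here we study it in $\R^3$.

Let $T>0$. Consider smooth trajectories $R_\ell:[0;T]\to\R^3$ with $R_\ell(t)\neq R_{\ell'}(t)$ for $\ell\neq\ell'$, and a smooth external potential $v:[0;T]\times\R^3\to\R$, which may be zero. Let $H(t)$ be obtained from \eqref{eq:H} by replacing $R_\ell$ by $R_\ell(t)$ and adding $\sum_jv(t;x_j)$. Our assumption is that, for some $C>0$ and all $n,\alpha,\ell,t,z$,
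\begin{equation}\label{eq:G}
|\partial_t^nR_\ell(t)|\leq C^{1+n}\,n!^2,\qquad
|\partial_t^n\partial_z^\alpha v(t;z)|\leq C^{1+n+|\alpha|}\,n!^2\,|\alpha|!\,(1+|z|)^{-|\alpha|}.
\end{equation}
Recall that a function is of Gevrey class $\sigma$ if its derivatives of order $n$ are locally bounded by $C^{1+n}n!^\sigma$. Thus \eqref{eq:G} allows all analytic trajectories, as well as motions that start and stop. We denote by $\cE(t)$ the unitary propagator of $i\partial_tu=H(t)u$ from time $0$ to time $t$ (see Lemma~\ref{l:prop}). We prove two positive results.

\begin{theorem}\label{th:static}
Let $\Gamma$ be a state such that $\Tr(e^{a\sqrt{|H|}}\,\Gamma)<\infty$ for some $a>0$. Then $\Gamma$ has analytic reductions.
\end{theorem}

\begin{theorem}\label{th:dyn}
Assume \eqref{eq:G}. Let $\Gamma$ be a state such that $\Tr(e^{a|x|}\,\Gamma)<\infty$ for some $a>0$. Then, for every $t\in\,]0;T]$, the state $\cE(t)\Gamma\cE(t)^*$ has analytic reductions, relative to the nuclear positions $R_1(t),\dots,R_L(t)$.
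\end{theorem}

Theorem~\ref{th:static} contains Theorem~\ref{th:known}. It also covers all states of bounded energy, including wave packets in the continuous spectrum. In Theorem~\ref{th:dyn}, the initial state needs no regularity, not even finite kinetic energy, and no relation to $H(0)$. It may for instance be any bound state of a molecule at a non-threshold energy (cf.\ \cite{fh}), exposed to a perturbation that is switched on suddenly at time $0$.

The next two results show that neither the Gevrey index of the trajectories nor the weights can be relaxed.

\begin{theorem}\label{th:gevrey}
Let $\sigma>2$, $T>0$, and let $\be\in\R^3$ be a unit vector. Let $\psi\in\cW_2$ be such that the (continuous) density of $e^{-iTH}\psi$ does not vanish at $R_1$. Then there is a real function $r$ of Gevrey class $\sigma$ on $[0;T]$, vanishing on $[0;T/2]$, with the following property. For $v=0$ and the rigid motion $R_\ell(t)=R_\ell+r(t)\be$, the density of $\cE(T)\psi$ is not real analytic on $\R^3\setminus\{R_1(T),\dots,R_L(T)\}$.
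\end{theorem}

\begin{theorem}\label{th:weights}
Let $\varpi:[0;+\infty[\,\to[1;+\infty[$ be nondecreasing, with $\liminf_{s\to\infty}s^{-1}\ln\varpi(s)=0$.
\begin{enumerate}
\item There is an antisymmetric $\psi$ with $\varpi(\sqrt{|H|})\psi\in\cW_0$ whose density is nowhere real analytic.
\item Assume \eqref{eq:G} and let $t\in\,]0;T]$. There is an antisymmetric $\psi$ with $\varpi(|x|)\psi\in\cW_0$ such that the density of $\cE(t)\psi$ is nowhere real analytic.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:gevrey} applies to the ground state of helium, which is everywhere positive by Harnack's inequality \cite{as}. For any molecule, it also applies to some antisymmetric $\psi\in C_c^\infty(\R^{3N})$, since its hypothesis defines a nonempty open set of antisymmetric functions in $\cW_2$. So the holographic conjecture for moving point nuclei and exponentially decaying data is true in the Gevrey class $\sigma$ if and only if $\sigma\leq2$.

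Let us describe the proofs. As in \cite{j,jn1}, we use Hunziker's twist \cite{hu} to differentiate without moving the Coulomb singularities. Since no eigenvalue equation is available, we apply the twist to a triangular elliptic system, in the spirit of the theorem on elliptic iterates of \cite{kn}. For Theorem~\ref{th:static}, the unknowns of this system are the vectors $H^n\psi$. For Theorem~\ref{th:dyn}, they are the vectors $Y^nu$, where $u$ is the solution and $Y$ is a modified generator of the pseudo-conformal symmetry \cite{gv}.

Analytic smoothing of exponentially decaying data is classical for equations with analytic coefficients \cite{hsa,hk,rz,mns}, and the pseudo-conformal generator is used for this purpose in \cite{hk}. That generator is not tangent to the world lines of several nuclei, so we bend it. This creates second order errors, and the main work is to control them to all orders by a time-weighted estimate of Morawetz type (cf.\ \cite{ls}). Theorem~\ref{th:gevrey} rests on an explicit approximation of the wave emitted by a vibrating nucleus. It has a product form, similar to the factorization of the cusps in \cite{hhs}.

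Section~\ref{s:elliptic} contains the notation, the twist and the elliptic estimate. The iterates of $Y$ are estimated in Section~\ref{s:conformal}. The four theorems are proved in Section~\ref{s:proofs}, and some extensions are given in Section~\ref{s:ext}. Two computational lemmas are proved in Appendix~\ref{app}.

\section{Basic tools and a twisted elliptic estimate.}\label{s:elliptic}

\subsection{Notation and Gevrey bounds.}

We set $D=-i\nabla$, $D_j=-i\nabla_{x_j}$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. The open ball with centre $z$ and radius $r$ is $B(z;r)$. The norm of $\cW_n$ is $\|\cdot\|_n$. We write $\|\cdot\|=\|\cdot\|_0$, and $\langle\cdot,\cdot\rangle$ is linear on the right. We put $\cW_\infty=\bigcap_n\cW_n$ and denote by $\cS$ the Schwartz space on $\R^{3N}$. The positive constants $c$ and $C$ may change from line to line.

We use Hardy's inequality $\||z|^{-1}f\|\leq2\|\nabla f\|$ on $\R^3$, and the Sobolev inequality
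\begin{equation}\label{eq:sob}
\sup_{z\in\R^3}\|\varphi(z;\cdot)\|_{\rL^2(\R^{3N-3})}\leq C\|\varphi\|^{1/4}\|\varphi\|_2^{3/4},
\end{equation}
in which $z\mapsto\varphi(z;\cdot)$ is continuous. We fix a function $\tau\in C_c^\infty(B(0;2);[0;1])$ of Gevrey class $2$ with $\tau=1$ on $B(0;1)\subset\R^3$.

A smooth function $F$ of $d$ variables, with values in a finite dimensional space, is called \emph{$B$-regular at a point $y$} if $|\partial^\alpha F(y)|\leq B^{1+|\alpha|}|\alpha|!^2$ for all $\alpha$. This is a property of the Taylor series at $y$. We also use it when $F$ is holomorphic in some of the variables and these take complex values.

\begin{lemma}\label{l:gev}
Products and compositions of $B$-regular functions are $C$-regular at the corresponding points. If $F$ and the coefficients of the first order matrix differential operators $X_1,\dots,X_l$ are $B$-regular at $y$, then
\[|X_1\cdots X_lF(y)|\leq C^{l+1}\,l!^2 .\]
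The constant $C$ depends only on $B$ and on the dimensions.
\end{lemma}

\Pf To estimate an expression involving at most $l\geq1$ derivatives, we may replace each function by its Taylor polynomial of degree $l$. Let $c\leq(2dB)^{-1}$. On the complex polydisc of radius $c/l$ about $y$, the polynomial of $F$ differs from $F(y)$ by at most
\[B\sum_{n=1}^l n!\,(dBc/l)^n\leq2dB^2c/l,\]
because $n!\leq l^{n-1}$. For small $c$, the products and compositions of these polynomials are therefore bounded on the polydisc, uniformly in $l$. Cauchy's inequalities and $l^l\leq e^l\,l!$ give the first claim. For the second, we shrink the radius $l$ times by $c/l^2$. Each operator then costs a factor $Cl^2$. \cqfd

\subsection{The twist.}\label{ss:twist}

Let $z_1,\dots,z_m\in\R^3$ and $r_0>0$ be such that the balls $B(z_q;3r_0)$ are disjoint. For $h=(h_1;\dots;h_m)\in\R^{3m}$, set
\[f_h(z)=z+\sum_{q=1}^m\tau_q(z)h_q,\qquad\tau_q(z)=\tau\bigl((z-z_q)/r_0\bigr).\]
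For small $h$, this is a diffeomorphism of $\R^3$. It is the identity outside the balls $B(z_q;2r_0)$, it maps each of them onto itself, and it is the translation by $h_q$ on $B(z_q;r_0)$. Following \cite{hu}, we define unitary operators on $\rL^2(\R^3)$ and on $\cW_0$ by
\[\su_h\varphi=(\det df_h)^{1/2}\,\varphi\circ f_h,\qquad U_h=\su_h^{\otimes N}.\]
Note that the twist acts here on all $N$ electrons. The chain rule gives
\begin{align*}
\su_h\nabla\su_h^{-1}&=(df_h^{\,T})^{-1}\bigl(\nabla-\tfrac12\nabla\ln\det df_h\bigr),\\
(\nabla_{h_q}\su_h)\su_h^{-1}&=\tau_q\,\su_h\nabla\su_h^{-1}+\tfrac12\nabla_{h_q}\ln\det df_h .
\end{align*}
Since $df_h$ is affine in $h$, the coefficients on the right hand sides extend holomorphically to a neighbourhood of $0$ in $\C^{3m}$, with values in the smooth functions with bounded derivatives. Hence $U_h\Delta U_h^{-1}$ is holomorphic near $h=0$ with values in $\cL(\cW_2;\cW_0)$. Moreover,
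\begin{equation}\label{eq:transport}
\nabla_hU_h=\mathcal B(h)U_h,
\end{equation}
where the components of $\mathcal B$ are holomorphic near $0$ with values in $\cL(\cW_1;\cW_0)$. For $\varphi\in\cW_\infty$, the map $h\mapsto U_h\varphi\in\cW_2$ is smooth, and we set
\[\varphi^{(\alpha)}=\partial_h^\alpha U_h\varphi\big|_{h=0}.\]

\subsection{Elliptic regularity for a triangular system.}

\begin{definition}\label{d:adm}
A sequence $(\cK_l)_{l\in\N}$ in $\cL(\cW_2;\cW_0)$ is admissible, with constants $h_0>0$ and $C_0\geq1$, if the following holds. Each map $h\mapsto U_h\cK_lU_h^{-1}\in\cL(\cW_2;\cW_0)$ extends holomorphically to the polydisc of radius $h_0$ in $\C^{3m}$, with norm at most $C_0^{l+1}l!^2$, and
\[\|\varphi\|_2\leq C_0\bigl(\|\cK_0\varphi\|+\|\varphi\|\bigr)\qquad\text{for all }\varphi\in\cW_2 .\]
\end{definition}

\begin{proposition}\label{p:ell}
Let $(\cK_l)$ be admissible. There is a constant $C$, depending only on $h_0$, $C_0$ and the twist, with the following property. Let $p\geq1$ and let $\varphi_0,\dots,\varphi_p\in\cW_\infty$ satisfy
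\begin{equation}\label{eq:system}
\varphi_{n+1}=\sum_{l=0}^n\binom nl\cK_l\,\varphi_{n-l}\qquad(0\leq n<p).
\end{equation}
Then, for $\lambda\geq Cp$ and $|\alpha|<p$,
\[\|\varphi_0^{(\alpha)}\|_2\leq(C\lambda)^{|\alpha|+2}\max_{n\leq p}\lambda^{-2n}\|\varphi_n\| .\]
\end{proposition}

\Pf Let $\Lambda\geq1$ be large and $\lambda\geq\Lambda p$. In this proof, $C$ does not depend on $\Lambda$. We set $\varphi_{n,\alpha}=(\Lambda\lambda)^{-|\alpha|}\lambda^{-2n}\varphi_n^{(\alpha)}$ and
\[M_0=\max_{n+|\alpha|\leq p}\|\varphi_{n,\alpha}\|,\qquad M_2=\lambda^{-2}\max_{n+|\alpha|<p}\|\varphi_{n,\alpha}\|_2 .\]
Let $n+|\alpha|<p$. Applying $\partial_h^\alpha U_h$ to \eqref{eq:system} at $h=0$, we get
\[\lambda^2\varphi_{n+1,\alpha}=\sum_{l\leq n,\ \beta\leq\alpha}\binom nl\binom\alpha\beta\lambda^{-2l}(\Lambda\lambda)^{-|\beta|}\,\partial_h^\beta\bigl(U_h\cK_lU_h^{-1}\bigr)\big|_{h=0}\;\varphi_{n-l,\alpha-\beta}.\]
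We have $\binom nl l!^2\leq p^{2l}$ and $\binom\alpha\beta\beta!\leq p^{|\beta|}$. By Cauchy's inequalities, the operator acting on $\varphi_{n-l,\alpha-\beta}$ thus has norm at most $C_0(C_0\Lambda^{-2})^l(h_0\Lambda^2)^{-|\beta|}$. The sum of these bounds over $(l;\beta)\neq0$ is at most $C/\Lambda$, and the remaining term is $\cK_0\varphi_{n,\alpha}$. Therefore $M_2\leq2C_0M_0+C\Lambda^{-1}M_2$. For large $\Lambda$, this gives $M_2\leq4C_0M_0$.

Next we differentiate \eqref{eq:transport} in the same way. For $n+|\alpha|<p$ and $|\beta|=1$, we obtain
\[\|\varphi_{n,\alpha+\beta}\|\leq\frac C{\Lambda\lambda}\max_{\alpha'\leq\alpha}\|\varphi_{n,\alpha'}\|_1\leq\frac C\Lambda\sqrt{M_0M_2}.\]
Hence $M_0\leq\max_n\|\varphi_{n,0}\|+C\Lambda^{-1}M_0$. We fix $\Lambda$ so large that $M_0\leq2\max_n\|\varphi_{n,0}\|$. The resulting bound on $M_2$ is the claim. \cqfd

\section{A pseudo-conformal calculus.}\label{s:conformal}

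In this section, we produce a system of the form \eqref{eq:system} from the time-dependent equation, and we bound its unknowns in $\cW_0$.

\subsection{Framework.}\label{ss:frame}

We assume \eqref{eq:G} and fix distinct points $z_1,\dots,z_m\notin\{R_1(T),\dots,R_L(T)\}$. We choose $r_0>0$ such that the mutual distances of $z_1,\dots,z_m,R_1(T),\dots,R_L(T)$, and those of the nuclei at all times, exceed $6r_0$. The twist is built on these data. We take $r_1>0$ such that $B(0;r_1)$ contains all the balls $B(z_q;3r_0)$ and $B(R_\ell(t);3r_0)$, and we set
\begin{equation}\label{eq:phi}
\phi_0(z)=\frac{|z|^2}2\Bigl(1-\tau\Bigl(\frac z{r_1}\Bigr)\Bigr),\qquad
\phi_1(t;z)=\sum_\ell\tau\Bigl(\frac{z-R_\ell(t)}{r_0}\Bigr)R_\ell'(t)\cdot z,\qquad\phi=\phi_0+t\phi_1 .
\end{equation}
These functions are of Gevrey class $2$, and they have three further properties:
\begin{itemize}
\item[(a)] $\phi_0-|z|^2/2$ and $\phi_1$ vanish for $|z|\geq2r_1$;
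\item[(b)] $\nabla\phi(t;R_\ell(t))=tR_\ell'(t)$ for all $t$ and $\ell$;
\item[(c)] for $t$ close to $T$, $\phi_0$ and $\phi_1$ vanish on the balls $B(z_q;3r_0)$.
\end{itemize}

To justify the computations, we regularize the potential. For $\delta\in\,]0;1]$, let $H^\delta(t)=-\Delta+V^\delta(t)$ be obtained from $H(t)$ by replacing $|z|^{-1}$ everywhere by $c_\delta(z)=(|z|^2+\delta^2)^{-1/2}$. All derivatives of $V^\delta$ are bounded, so the propagator $\cE^\delta(t;s)$ from time $s$ to time $t$ maps data in $\cS$ to solutions in $C^\infty([0;T];\cS)$. Existence results like the next one are known in greater generality (see \cite{y}). We give a short proof in Appendix~\ref{app}.

\begin{lemma}\label{l:prop}
As $\delta\to0$, $\cE^\delta(t;s)$ converges strongly to a unitary operator $\cE(t;s)$. All these operators are uniformly bounded on $\cW_2$. For $\psi\in\cW_2$, $\cE(\cdot\,;s)\psi$ is the unique solution of $i\partial_tu=H(t)u$, $u(s)=\psi$, that is bounded in $\cW_2$ and Lipschitz in $\cW_0$. This holds for all smooth, non-colliding trajectories, and the bound on $\cW_2$ depends on them only through their $C^2$ norms and their minimal distance.
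\end{lemma}

We set $\cE(t)=\cE(t;0)$. \emph{In the rest of this section, $H$ and $V$ stand for $H^\delta(t)$ and $V^\delta(t)$, and all constants are independent of $\delta$ and $t$.} We put
\[S=i\partial_t-H,\qquad\Upsilon=1+\sum_{j,\ell}|x_j-R_\ell(t)|^{-1}+\sum_{j<j'}|x_j-x_{j'}|^{-1}.\]
For a $t$-dependent operator $F$, we write $\dot F=\partial_tF+i[H,F]$, so that $[S,F]=i\dot F$. For a real function $g(t;z)$, the corresponding capital letter denotes the sum $G=\sum_jg(t;x_j)$, and we set $A_g=\frac12(\nabla G\cdot D+D\cdot\nabla G)$. With $g''$ the Hessian in $z$, we have the usual identities
\begin{equation}\label{eq:virial}
i[H,G]=2A_g,\qquad i[H,A_g]=\sum_j\Bigl(2D_j\cdot g''(x_j)D_j-\tfrac12\Delta^2g(x_j)\Bigr)-\nabla G\cdot\nabla V .
\end{equation}

\subsection{Heuristic.}

This subsection is not used in the proofs. Analyticity means that waves of large spatial frequency $\lambda$ have amplitude $O(e^{-c\lambda})$. Such a wave has speed $2\lambda$ and time frequency $\lambda^2$. To be found near the molecule at time $T$, it must either start at a distance of order $\lambda$, or be created on the way by the time frequency $\lambda^2$ in $H(t)$. Exponential decay makes the first contribution $O(e^{-c\lambda})$, and the Gevrey class $2$ does the same for the second.

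For free particles, the conserved quantity $|tD-x/2|^2$ converts decay at time $0$ into regularity at time $T$. On solutions, it acts as a first order operator along the vector field $t^2\partial_t+tx\cdot\nabla$. Differentiating $|x_j-R_\ell(t)|^{-1}$ along this field worsens the singularity. We therefore use $t^2\partial_t+t\nabla\Phi\cdot\nabla$ instead, which is tangent to all collision sets by (b). By (a), the resulting errors concern only electrons in a fixed ball, where a fast electron spends a time of order $1/\lambda$.

\subsection{The generator and its commutators.}

We define $J=tD-\frac12\nabla\Phi$, $\Xi=\frac12\Phi_0-\frac14|\nabla\Phi|^2$, and
\begin{align}
K&=t^2H-tA_\phi+\tfrac12\Phi_0=J^2+t^2V+\Xi,\label{eq:K}\\
Y&=K+t^2S=it^2\partial_t-tA_\phi+\tfrac12\Phi_0 .\label{eq:Y}
\end{align}
By (a), $\Xi$ is bounded together with all its derivatives. The formal adjoint of $Y$ in space-time is $Y^*=Y+2it$. For $t>0$,
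\begin{equation}\label{eq:gauge}
J=e^{i\Phi/2t}\,tD\,e^{-i\Phi/2t}.
\end{equation}
Let $X=t\partial_t+\nabla\Phi\cdot\nabla$. From \eqref{eq:virial}, we get $i\dot K=tP_1$, where
\begin{equation}\label{eq:P1}
-iP_1=\sum_j\Bigl(2D_j\cdot\bigl(1-\phi''(x_j)\bigr)D_j+\tfrac12\Delta^2\phi(x_j)\Bigr)-A_{\phi_1+\partial_t\phi}+(X+2)V .
\end{equation}
We set $P_{l+1}=[Y,P_l]+3itP_l$ for $l\geq1$. Then
\begin{equation}\label{eq:SY}
SY=Y^*S+tP_1,\qquad Y^*\,tP_l=tP_lY+tP_{l+1}.
\end{equation}
By induction on $n$, every solution $u\in C^\infty([0;T];\cS)$ of $Su=0$ therefore satisfies
\begin{equation}\label{eq:SYn}
SY^nu=\sum_{l=1}^n\binom nl\,tP_l\,Y^{n-l}u .
\end{equation}

We introduce the localized gradient $\Theta=(\langle x_1\rangle^{-2}D_1;\dots;\langle x_N\rangle^{-2}D_N)$. We say that a differential operator $P$ has \emph{size at most $b$} if
\[P=\Theta^*\cdot\mathbf a\,\Theta+\mathbf b\cdot\Theta+W\qquad\text{with}\qquad|\mathbf a|+|\nabla\mathbf a|+|\mathbf b|+\Upsilon^{-1}|W|\leq b,\]
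where $\mathbf a$, $\mathbf b$ and $W$ are matrix, vector and scalar functions of $(t;x)$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{l:comm}
There are $C_0\geq1$ and $h_0>0$ such that $P_l$ has size at most $C_0^l\,l!^2$ for all $l\geq1$, and such that the operators
\[\cK_0=e^{-i\Phi/2T}Ke^{i\Phi/2T}=T^2H+\Xi,\qquad\cK_l=T^3e^{-i\Phi/2T}P_l\,e^{i\Phi/2T}\quad(l\geq1),\]
taken at $t=T$, form an admissible sequence with constants $h_0$ and $C_0$. The sequence $(H^\delta(T);0;0;\dots)$ is admissible with the same constants.
\end{lemma}

\subsection{A Morawetz estimate with a large parameter.}

For fixed $t$, we set $|w|_n=\sum_{|\alpha|\leq n}\|J^\alpha w\|$. The components of $J$ commute. By \eqref{eq:gauge} and Hardy's inequality,
\begin{equation}\label{eq:hardyJ}
t\|\Upsilon w\|\leq C|w|_1,\qquad|w|_2\leq C\bigl(\|J^2w\|+\|w\|\bigr).
\end{equation}
We say that an operator has \emph{$J$-order $n$} if it equals $\sum_{|\alpha|\leq n}b_\alpha(t;x)J^\alpha$, where the $b_\alpha$ and all their $x$-derivatives are bounded. Since $[J,b]=t(Db)$, the $J$-orders add under composition and are preserved by taking adjoints. The components of $t\Theta$ have $J$-order $1$, because $\langle z\rangle^{-2}\nabla\phi$ and its derivatives are bounded. The commutator of a component of $J$ with a component $\Theta_\nu$ of $\Theta$ has the form $b\,t\Theta_\nu+b'$, with $b$ and $b'$ of $J$-order $0$. Hence \emph{commutation with $\Theta$ does not increase the $J$-order}.

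Let $\varepsilon_0=(24L\max_\ell Z_\ell)^{-1}$. Our Morawetz multiplier is
\[M=tA_g-\tfrac12G,\qquad\text{where}\quad g(t;z)=\sum_\ell\bigl(\varepsilon_0^2+|z-R_\ell(t)|^2\bigr)^{1/2}.\]
We have $M=\nabla G\cdot J+\frac12(\nabla G\cdot\nabla\Phi-G-it\Delta G)$. The function $z\cdot\nabla g-g$ and its derivatives are bounded, so $M$ has $J$-order $1$.

\begin{lemma}\label{l:basic}
For $w,w'\in\cS$ and any operator $P$ of size at most $1$,
\begin{align}
|\langle w,tPw'\rangle|&\leq C\bigl(t\|\Theta w\|\,\|\Theta w'\|+\|w\|\,|w'|_1\bigr),\label{eq:b1}\\
\|t^2Pw'\|&\leq C|w'|_2,\label{eq:b2}\\
|\langle Mw,tPw'\rangle|&\leq C\bigl(t\|\Theta w\|\,|\Theta w'|_1+|w|_1|w'|_1\bigr),\label{eq:b3}\\
\langle w,\dot Mw\rangle&\geq c\,t\|\Theta w\|^2-C\|w\|\,|w|_1 .\label{eq:mor}
\end{align}
\end{lemma}

\Pf By \eqref{eq:hardyJ}, $\|t(\mathbf b\cdot\Theta+W)w'\|\leq C|w'|_1$. Moreover, multiplication by $\mathbf a$ is bounded for $|\cdot|_1$. This gives \eqref{eq:b1} and \eqref{eq:b2}. It also gives \eqref{eq:b3}, once we write
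\[\langle Mw,t\Theta^*\cdot\mathbf a\Theta w'\rangle=t\langle\Theta w,M\mathbf a\Theta w'\rangle+\langle[\Theta,M]w,\mathbf a\,t\Theta w'\rangle .\]
By \eqref{eq:virial},
\[\dot M=t\sum_j\Bigl(2D_j\cdot g''(x_j)D_j-\tfrac12\Delta^2g(x_j)\Bigr)-t\nabla G\cdot\nabla V+tA_{\partial_tg}-\tfrac12\partial_tG .\]
The functions $\Delta^2g$ and $\partial_tg$ are bounded. Since $\nabla\partial_tg=O(\langle z\rangle^{-1})$, we have $\|tA_{\partial_tg}w\|\leq C|w|_1$. Since $\nabla g$ is Lipschitz and bounded by $L$, and $|\nabla c_\delta(z)|\leq|z|^{-2}$,
\[|\nabla G\cdot\nabla V|\leq L\sum_{j,\ell}Z_\ell|x_j-R_\ell(t)|^{-2}+C\Upsilon .\]
The term $C\Upsilon$ is handled by \eqref{eq:hardyJ}. For the others, Hardy's inequality and a cut-off give
\[\int_{\R^3}\frac{|f|^2}{|z-R_\ell(t)|^2}\leq8\int_{B(R_\ell(t);\varepsilon_0)}|\nabla f|^2+C\int_{\R^3}|f|^2 .\]
Each summand of $g$ is convex, and the Hessian of the $\ell$-th one is at least $(3\varepsilon_0)^{-1}\geq8LZ_\ell$ on $B(R_\ell(t);\varepsilon_0)$. So one half of $2t\sum_jD_j\cdot g''D_j$ absorbs the gradient terms. As $g''\geq c\langle z\rangle^{-3}$, the other half contributes at least $ct\|\Theta w\|^2$. \cqfd

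For $\lambda\geq1$ and $w\in C^\infty([0;T];\cS)$, we set
\[\cN(w)^2=\sup_{t\in[0;T]}\bigl(\|Jw\|^2+\lambda^2\|w\|^2\bigr)+\lambda\int_0^Tt\|\Theta w\|^2\,dt .\]

\begin{lemma}\label{l:energy}
There are $\lambda_0$ and $C$ such that, for all $\lambda\geq\lambda_0$ and all such $w$,
\begin{align*}
C^{-1}\cN(w)^2\leq{}&\|Jw(0)\|^2+\lambda^2\|w(0)\|^2+\sup_t|\langle w,t^2Sw\rangle|\\
&+\int_0^T\Bigl(|\langle w,Y^*Sw\rangle|+\lambda|\langle Mw,Sw\rangle|+\lambda^2|\langle w,Sw\rangle|\Bigr)dt .
\end{align*}
\end{lemma}

\Pf Let $\cQ=K-\lambda M+C_1\lambda^2$. By \eqref{eq:K} and \eqref{eq:hardyJ}, we can fix $C_1$ such that $\langle w,\cQ w\rangle$ is comparable to $\|Jw\|^2+\lambda^2\|w\|^2$, uniformly in $\lambda\geq1$. We have
\[\frac d{dt}\langle w,\cQ w\rangle=\langle w,(\dot K-\lambda\dot M)w\rangle+2\Im\langle\cQ w,Sw\rangle .\]
We apply \eqref{eq:b1} to $\dot K=-itP_1$ and use \eqref{eq:mor}. For large $\lambda$, the first term on the right is then at most $-c\lambda t\|\Theta w\|^2+C\langle w,\cQ w\rangle$. In the second term, \eqref{eq:Y} gives
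\[\Im\langle Kw,Sw\rangle=\Im\langle Yw,Sw\rangle=\Im\langle w,Y^*Sw\rangle-\frac d{dt}\Re\langle w,t^2Sw\rangle .\]
It remains to integrate in time and to apply Gronwall's lemma. \cqfd

\subsection{Bounds on the iterates.}

\begin{proposition}\label{p:iter}
There is $C>0$ such that, for all $\psi\in\cS$, $p\geq1$ and $\lambda\geq Cp$, the solution $u(t)=\cE^\delta(t;0)\psi$ satisfies
\[\max_{n\leq p}\lambda^{-2n}\|(Y^nu)(T)\|\leq C\,\bigl\|\langle x/\lambda\rangle^{2p+1}\psi\bigr\| .\]
\end{proposition}

\Pf Let $\lambda\geq\Lambda p$ with $\Lambda\geq\max(\lambda_0;4C_0)$, and put $\theta=2C_0/\Lambda$. Then $\lambda^{-1}\leq\theta\leq1/2$. The constants below do not depend on $\Lambda$, $\lambda$ or $p$. We set $w_n=\lambda^{-2n}Y^nu$ and $\cN=\max_{n\leq p}\cN(w_n)$, which is finite.

For $1\leq l\leq n\leq p+1$, we have $\binom nlC_0^l\,l!^2\leq C_0^l\,n^{2l-1}\leq\theta^l\lambda^{2l-1}$. By Lemma~\ref{l:comm}, we can thus rewrite \eqref{eq:SYn} as
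\begin{equation}\label{eq:Sw}
Sw_n=\lambda^{-1}\sum_{l=1}^n\theta^l\,tP_{n,l}\,w_{n-l}\qquad(n\leq p+1),
\end{equation}
where each $P_{n,l}$ has size at most $1$.

\emph{Step 1: one more derivative for $n<p$.} By \eqref{eq:K} and \eqref{eq:Y},
\begin{equation}\label{eq:ellw}
(J^2+\Xi)w_n=\lambda^2w_{n+1}-t\eta_n,\qquad\eta_n=tVw_n+tSw_n .
\end{equation}
Let $\cN_2=\max_{n<p}\sup_t|w_n|_2$. For $n\leq p$, we have $\|tVw_n\|\leq C\cN$ by \eqref{eq:hardyJ}, and $\|tSw_n\|\leq C\theta\lambda^{-1}\cN_2$ by \eqref{eq:b2} and \eqref{eq:Sw}. Hence $\cN_2\leq C\lambda\cN+C\theta\cN_2$. For large $\Lambda$, we conclude that
\begin{equation}\label{eq:step1}
\cN_2\leq C\lambda\cN,\qquad\|tSw_n\|\leq C\theta\cN,\qquad\|\eta_n\|\leq C\cN\qquad(n\leq p).
\end{equation}
For $n<p$, we now apply $\Theta$ to \eqref{eq:ellw} and take the scalar product with $t\Theta w_n$:
\begin{align*}
t\langle\Theta w_n,(J^2+\Xi)\Theta w_n\rangle={}&\lambda^2t\langle\Theta w_n,\Theta w_{n+1}\rangle\\
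&-\langle t^2\Theta^*\cdot\Theta w_n,\eta_n\rangle+\langle t\Theta w_n,[J^2+\Xi,\Theta]w_n\rangle .
\end{align*}
The operators $t^2\Theta^*\cdot\Theta$ and $[J^2+\Xi,\Theta]$ have $J$-order $2$. By \eqref{eq:step1}, the last two terms are therefore bounded by $C\lambda\cN^2$. The time integral of the first term on the right is bounded by $\lambda\cN^2$. Thus
\begin{equation}\label{eq:step1b}
\int_0^Tt\,|\Theta w_n|_1^2\,dt\leq C\lambda\cN^2\qquad(n<p).
\end{equation}

\emph{Step 2: the energy estimate.} We apply Lemma~\ref{l:energy} to $w_n$, for $n\leq p$. By \eqref{eq:step1}, $|\langle w_n,t^2Sw_n\rangle|\leq C\theta\cN^2$. For $n'\leq p$ and $P$ of size at most $1$, \eqref{eq:b1} gives
\[\int_0^T|\langle w_n,tPw_{n'}\rangle|\,dt\leq C\lambda^{-1}\cN^2 .\]
By \eqref{eq:SY}, $Y^*Sw_n=\lambda^2Sw_{n+1}-tP_1w_n$. The expression \eqref{eq:Sw} for $Sw_{n+1}$ involves only $w_0,\dots,w_n$. Therefore
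\[\int_0^T\Bigl(|\langle w_n,Y^*Sw_n\rangle|+\lambda^2|\langle w_n,Sw_n\rangle|\Bigr)dt\leq C\theta\cN^2 .\]
The expression \eqref{eq:Sw} for $Sw_n$ involves only indices smaller than $p$. So \eqref{eq:b3} and \eqref{eq:step1b} yield
\[\lambda\int_0^T|\langle Mw_n,Sw_n\rangle|\,dt\leq C\theta\bigl(\lambda^{-1/2}\cN\cdot\lambda^{1/2}\cN+\cN^2\bigr)\leq C\theta\cN^2 .\]
At $t=0$, the operators $Y$ and $J$ are the multiplications by $\Phi_0/2\in[0;|x|^2]$ and by $-\nabla\Phi_0/2=O(|x|)$. In particular, $w_n(0)=(\Phi_0/2\lambda^2)^n\psi$. Altogether,
\[\cN^2\leq C\lambda^2\bigl\|\langle x/\lambda\rangle^{2p+1}\psi\bigr\|^2+C\theta\cN^2 .\]
We fix $\Lambda$ so large that the last term can be absorbed, and we use $\lambda\|w_n(T)\|\leq\cN$. \cqfd

\section{Proof of the main results.}\label{s:proofs}

From now on, $H$ and $V$ are again given by \eqref{eq:H}. We first convert bounds on twisted derivatives into bounds on reductions. As in \cite{j,jn1}, this rests on the unitarity of the twist.

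\begin{lemma}\label{l:red}
Let $\varphi$ be the limit in $\cW_0$, as $\delta\to0$, of functions $\varphi_\delta\in\cW_\infty$ such that
\begin{equation}\label{eq:tw}
\|\varphi_\delta^{(\alpha)}\|_2\leq\kappa\,C_1^{|\alpha|+1}|\alpha|!\qquad\text{for all }\alpha\in\N^{3m}.
\end{equation}
Let $O=\prod_qB(z_q;r_0)$. Let $F$ be $\rho_k[\varphi]$ if $m=k$, or $\gamma_k[\varphi]$ if $m=2k$, or $\bj[\varphi]$ if $m=1$. Then $\|\varphi\|_2\leq C_1\kappa$ and
\begin{equation}\label{eq:L1}
\|\partial^\alpha F\|_{\rL^1(O)}\leq\kappa^2C^{|\alpha|+1}|\alpha|!\qquad\text{for all }\alpha\in\N^{3m},
\end{equation}
where $C$ depends only on $C_1$ and $O$.
\end{lemma}

\Pf For $\ux$ in a product of $k$ of the balls $B(z_q;r_0)$, the operator $U_h$ translates $\ux$ by the corresponding components of $h$, and it acts on $y$ by the unitary operator $\su_h^{\otimes(N-k)}$. In all three cases, we thus have $F[U_h\varphi_\delta]=F[\varphi_\delta](\cdot+h)$ on $O$. The Leibniz formula and the Cauchy-Schwarz inequality give
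\[\|\partial^\alpha F[\varphi_\delta]\|_{\rL^1(O)}\leq C\sum_{\beta\leq\alpha}\binom\alpha\beta\|\varphi_\delta^{(\beta)}\|_1\,\|\varphi_\delta^{(\alpha-\beta)}\|\leq C\kappa^2C_1^{|\alpha|+2}(|\alpha|+1)!\,.\]
The family $\varphi_\delta$ is bounded in $\cW_2$, so it converges in $\cW_1$, and $F[\varphi_\delta]\to F$ in $\rL^1(O)$. By interpolation, all derivatives converge in $\rL^1(O)$ as well. \cqfd

By the Sobolev embedding, \eqref{eq:L1} implies that $F$ is real analytic on $O$.

\medskip
\Pfof{Theorem~\ref{th:static}} Let $(z_1;\dots;z_m)$ be a point of $\cU_k^{(1)}$ (with $m=k$) or of $\cU_k^{(2)}$ (with $m=2k$). We use Subsection~\ref{ss:frame} with constant trajectories and $v=0$. Let $\psi$ be one of the vectors $\psi_\iota$, let $b=a/2$ and $\kappa=\|e^{b\sqrt{|H|}}\psi\|$, and set
\[\varphi_\delta=e^{-b\sqrt{|H^\delta|}}\,e^{b\sqrt{|H|}}\psi\in\cW_\infty .\]
Since $H^\delta\to H$ strongly on $\cW_2$, hence in the strong resolvent sense, $\varphi_\delta\to\psi$ in $\cW_0$. The vectors $(H^\delta)^n\varphi_\delta$ solve \eqref{eq:system} for the sequence $(H^\delta;0;0;\dots)$, which is admissible uniformly in $\delta$ by Lemma~\ref{l:comm}. By the spectral theorem, their norms are at most $(2n/b)^{2n}\kappa$. We apply Proposition~\ref{p:ell} with $p=|\alpha|+1$ and $\lambda=\Lambda p$, where $\Lambda\geq2/b$ is a large constant. This gives \eqref{eq:tw}, with $C_1$ independent of $\psi$. Hence \eqref{eq:L1} holds for each $\psi_\iota$. The corresponding numbers $\kappa^2$ add up to $\Tr(e^{a\sqrt{|H|}}\Gamma)$, and we conclude by summing over $\iota$. \cqfd

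\Pfof{Theorem~\ref{th:dyn}} After shortening the time interval, we may assume $t=T$. We choose $(z_1;\dots;z_m)$ as above. Let $\psi$ be a nonzero $\psi_\iota$ and $\kappa=\|e^{a|x|/2}\psi\|$. We take $\psi_\delta\in C_c^\infty(\R^{3N})$ with $\psi_\delta\to\psi$ in $\cW_0$ and $\|e^{a|x|/2}\psi_\delta\|\leq2\kappa$. We set $u(t)=\cE^\delta(t;0)\psi_\delta$ and
\[\varphi_{\delta,n}=e^{-i\Phi(T)/2T}(Y^nu)(T).\]
By \eqref{eq:Y} and \eqref{eq:SYn}, these vectors solve \eqref{eq:system} for the sequence $(\cK_l)$ of Lemma~\ref{l:comm}. Let $p=|\alpha|+1$ and $\lambda\geq Cp$. Propositions~\ref{p:ell} and~\ref{p:iter} give
\begin{equation}\label{eq:master}
\|\varphi_{\delta,0}^{(\alpha)}\|_2\leq(C\lambda)^{|\alpha|+2}\,\bigl\|\langle x/\lambda\rangle^{3p}\psi_\delta\bigr\| .
\end{equation}
We take $\lambda=\Lambda p$ with a large constant $\Lambda\geq6/a$, so that $\langle x/\lambda\rangle^{3p}\leq e^{a|x|/2}$. Then $\varphi_{\delta,0}$ satisfies \eqref{eq:tw}, with $C_1$ independent of $\psi$. By Lemma~\ref{l:prop}, it converges to $\varphi=e^{-i\Phi(T)/2T}\cE(T)\psi$, to which Lemma~\ref{l:red} applies. By (c), the phase factor depends only on the integration variables $y$ when the other electrons lie in the balls $B(z_q;r_0)$. So $\varphi$ and $\cE(T)\psi$ have the same reductions on $O$. In particular, the current is defined there when $m=1$. We sum over $\iota$ as before. \cqfd

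We turn to the optimality of the Gevrey index.

\medskip
\Pfof{Theorem~\ref{th:gevrey}} Let $\cG$ be the Banach space of smooth real functions $r$ on $[0;T]$ that vanish on $[0;T/2]$ and for which $\|r\|_\cG=\sup_{n,t}n!^{-\sigma}|\partial_t^nr(t)|$ is finite. We fix exponents $2/\sigma<\beta_1<\beta_2<\beta_3<1$.

\emph{Step 1: the moving frame.} For $r\in\cG$, let $u_r(t;x)$ be the value of $\cE(t)\psi$ at the point $(x_1+r(t)\be;\dots;x_N+r(t)\be)$. We set $\rho^r=\rho[u_r(T)]$, which is a translate of the density of $\cE(T)\psi$. With $\partial=\sum_j\be\cdot\nabla_{x_j}$, we have
\[S_ru_r=0,\qquad\text{where}\quad S_r=i\partial_t-H-ir'(t)\,\partial .\]
By Lemma~\ref{l:prop}, $\|u_r(t)\|_2\leq C$ for $\|r\|_\cG\leq1$. Suppose that $w$ is bounded in $\cW_1$, that it vanishes for $t\leq T/2$, and that $S_rw$ is bounded in $\cW_0$. Then $\frac d{dt}\|w\|^2=2\Im\langle w,S_rw\rangle$, and so
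\begin{equation}\label{eq:duh}
\|w(T)\|\leq\int_0^T\|S_rw\|\,dt .
\end{equation}
In particular, $r\mapsto u_r(T)\in\cW_0$ is Lipschitz on the unit ball of $\cG$. By \eqref{eq:sob} and the hypothesis on $\psi$, there are an open ball $\cG_0$ about $0$, of radius at most $1$, and a neighbourhood of $R_1$ on which
\begin{equation}\label{eq:pos}
c\leq\rho^r\leq C\qquad\text{for all }r\in\cG_0 .
\end{equation}

\emph{Step 2: the emitted wave.} Let $\lambda\geq\mu\geq1$, $\kappa_+=\lambda+i\mu$ and $\kappa_-=\mu+i\lambda$. In what follows, $c$ and $C$ do not depend on $\lambda$, $\mu$ or $r$. We set $F(s)=(1-e^{is})/s$. Then
\begin{equation}\label{eq:F}
F'(s)=-\frac{ie^{is}}s-\frac{1-e^{is}}{s^2},\qquad|F'(s)|+|F''(s)|\leq\frac C{1+|s|}\quad\text{for }\Im s\geq0 .
\end{equation}
The functions $\zeta_\pm(z)=\kappa_\pm^{-1}F(\kappa_\pm|z|)$ solve $(\kappa_\pm^2+\Delta)\zeta_\pm=|z|^{-1}$. Let
\begin{align*}
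\varsigma(t)&=\sum_\pm\pm\tfrac i2\,e^{-i\kappa_\pm^2(t-T)}=e^{2\lambda\mu(t-T)}\sin\bigl((\lambda^2-\mu^2)(t-T)\bigr),\\
\xi(t;z)&=\sum_\pm\pm\tfrac i2\,e^{-i\kappa_\pm^2(t-T)}\sum_\ell Z_\ell\,\be\cdot\nabla\zeta_\pm(z-R_\ell).
\end{align*}
Since $\partial$ annihilates the repulsion of the electrons, we have, away from collisions,
\begin{equation}\label{eq:xi}
\sum_j\bigl((i\partial_t+\Delta)\xi\bigr)(t;x_j)=-\varsigma(t)\,\partial V .
\end{equation}
Writing $d_\ell(z)=|z-R_\ell|$, we deduce from \eqref{eq:F} that
\begin{equation}\label{eq:xib}
|\xi|\leq Ce^{2\lambda\mu(t-T)}\sum_\ell(1+\lambda d_\ell)^{-1},\qquad|\nabla\xi|\leq Ce^{2\lambda\mu(t-T)}\sum_\ell d_\ell^{-1}.
\end{equation}

We fix $\vartheta\in\cG$ with $\vartheta(T)=1$. Given $r\in\cG_0$, we put
\[\varepsilon=\exp(-\lambda^{\beta_1}),\qquad\tilde r=r+\varepsilon\vartheta\varsigma .\]
As $|\partial_t^n\varsigma|\leq(2\lambda^2)^n$, the Leibniz formula gives $\|\vartheta\varsigma\|_\cG\leq C\exp(C\lambda^{2/\sigma})$. Thus $\tilde r\to r$ in $\cG$ as $\lambda\to\infty$. We take $\lambda$ so large that $\tilde r\in\cG_0$ and $\varepsilon\lambda^2\leq1$. With $u=u_r$ and $\xi_j=\xi(t;x_j)$, we set
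\[u^\sharp=\vartheta\Bigl(\varsigma\,\partial u+\sum_j\xi_ju\Bigr).\]
By \eqref{eq:xib} and Hardy's inequality, $\|u^\sharp\|_1\leq C$. Using $S_r\partial u=(\partial V)u$ and \eqref{eq:xi}, we find
\[S_{\tilde r}(u+\varepsilon u^\sharp)=\varepsilon\sum_j\Bigl(i\vartheta'\xi_ju+\vartheta\,\nabla\xi_j\cdot\bigl(2\nabla_{x_j}u-ir'\be\,u\bigr)\Bigr)-i\varepsilon^2(\vartheta\varsigma)'\,\partial u^\sharp .\]
This identity is first obtained away from collisions. It then holds in the dual of $\cW_1$, because the test functions supported away from collisions are dense in $\cW_1$. By \eqref{eq:xib} and Hardy's inequality for $u$ and $\nabla u$, the right hand side has $\cW_0$ norm at most $C\varepsilon e^{2\lambda\mu(t-T)}$. Since $\varsigma(T)=0$, \eqref{eq:duh} yields
\begin{equation}\label{eq:approx}
\Bigl\|u_{\tilde r}(T)-\Bigl(1+\varepsilon\sum_j\xi(T;x_j)\Bigr)u(T)\Bigr\|\leq\frac{C\varepsilon}{\lambda\mu}.
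\end{equation}

\emph{Step 3: the wave is visible in the density.} Let $\chi_0\geq0$ be a nonzero function of Gevrey class $1/\beta_3$ with compact support in $B(0;1)$. We set $\chi(z)=\chi_0(\mu(z-R_1)-2\be)$. On the support of $\chi$, we have $1\leq\mu d_1\leq3$ and $\be\cdot\nabla d_1\geq1/3$. For large $\mu$, this support contains no nucleus and \eqref{eq:pos} holds on it. We define
\[I_\lambda(r)=\int_{\R^3}\chi\,e^{-i\lambda d_1}\rho^r\,dz .\]
We have $\|\chi(x_1)u(T)\|\leq C\mu^{-3/2}$ and $\|u_{\tilde r}(T)-u(T)\|\leq C\varepsilon$. Hence, by \eqref{eq:approx},
\begin{align*}
\frac\lambda\varepsilon\bigl(I_\lambda(\tilde r)-I_\lambda(r)\bigr)={}&\sum_j\int\chi(x_1)\,e^{-i\lambda d_1(x_1)}\,2\lambda\Re\xi(T;x_j)\,|u(T;x)|^2\,dx\\
&+O(\mu^{-5/2})+O(\lambda\varepsilon).
\end{align*}
We let $\lambda\to\infty$ at fixed $\mu$. For $j\geq2$, we integrate by parts once in $x_1$. Since $\lambda|\xi|\leq C\sum_\ell d_\ell^{-1}$, Hardy's inequality shows that these terms tend to $0$. For $j=1$, \eqref{eq:F} gives, uniformly on the support of $\chi$,
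\[2\lambda\Re\xi(T;\cdot)=\sum_\ell Z_\ell\cos(\lambda d_\ell)\,\frac{e^{-\mu d_\ell}}{d_\ell}\,\be\cdot\nabla d_\ell+o(1).\]
The phases $-2d_1$ and $\pm d_\ell-d_1$, for $\ell\neq1$, have nonzero gradient almost everywhere. By the Riemann-Lebesgue lemma, the term $j=1$ therefore tends to
\[\frac{Z_1}2\int\chi\,\frac{e^{-\mu d_1}}{d_1}\,(\be\cdot\nabla d_1)\,\rho^r\,dz\ \geq\ c\mu^{-2}.\]
We now fix $\mu$ so large that this dominates the error $O(\mu^{-5/2})$. Then, for every $r\in\cG_0$,
\begin{equation}\label{eq:lower}
\liminf_{\lambda\to\infty}\ \lambda\exp(\lambda^{\beta_1})\,|I_\lambda(\tilde r)-I_\lambda(r)|>0 .
\end{equation}

\emph{Step 4: conclusion.} For $p\in\N$, the set
\[\cF_p=\bigl\{r\in\cG_0\,;\ |I_\lambda(r)|\leq p\exp(-\lambda^{\beta_2})\text{ for all }\lambda\geq1\bigr\}\]
is closed in $\cG_0$. It has empty interior: if $r\in\cF_p$, then \eqref{eq:lower} shows that $\tilde r\notin\cF_p$ for large $\lambda$, although $\tilde r\to r$. By Baire's theorem, some $r\in\cG_0$ belongs to no $\cF_p$. Suppose that $\rho^r$ were real analytic near the support of $\chi$. In polar coordinates about $R_1$, $I_\lambda(r)$ would be the Fourier transform of a compactly supported function of Gevrey class $1/\beta_3$. It would thus be $O(\exp(-c\lambda^{\beta_3}))$, and $r$ would belong to some $\cF_p$, a contradiction. \cqfd

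\Pfof{Theorem~\ref{th:weights}} Let $A=\sqrt{|H|}$ in the first case and $A=\cE(t)|x|\cE(t)^*$ in the second. This operator commutes with the permutations of the electrons. Let $\cX$ be the Hilbert space of antisymmetric functions $\psi$ with $\|\psi\|_\cX=\|\varpi(A)\psi\|<\infty$. It suffices to find an element of $\cX$ with nowhere analytic density. For a ball $B$ with rational centre and radius and for $p\in\N$, the set
\[\bigl\{\psi\in\cX\,;\ \|\partial^\alpha\rho[\psi]\|_{\rL^\infty(B)}\leq p^{|\alpha|+1}|\alpha|!\ \text{ for all }\alpha\bigr\}\]
is closed. By Baire's theorem, we only have to show that it has empty interior.

Suppose that $\psi_0$ is an interior point, and set $\rho[\psi;\psi']=\int\overline{\psi(\cdot\,;y)}\,\psi'(\cdot\,;y)\,dy$. From $2\rho[\psi]=\rho[\psi_0+\psi]+\rho[\psi_0-\psi]-2\rho[\psi_0]$, scaling and polarization, we get
\begin{equation}\label{eq:polar}
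\|\partial^\alpha\rho[\psi;\psi']\|_{\rL^\infty(B)}\leq C^{|\alpha|+1}|\alpha|!\,\|\psi\|_\cX\|\psi'\|_\cX\qquad(\psi,\psi'\in\cX).
\end{equation}
Let $B'$ be a smaller concentric ball. By Theorem 1.4.2 in \cite{h}, there are functions $\chi_n\in C_c^\infty(B;[0;1])$, equal to $1$ on $B'$, with $|\partial^\alpha\chi_n|\leq(Cn)^{|\alpha|}$ for $|\alpha|\leq n$. We take a unit vector $\be$ and an antisymmetric $\varphi\in C_c^\infty(\R^{3N})$ with $\int_{B'}\rho[\varphi]=3$. For $\lambda\geq1$, we set $\varphi_\lambda=\sum_je^{i\lambda\be\cdot x_j}\varphi$. An integration by parts in $x_j$ in the terms with $j\geq2$ shows that, for large $\lambda$ and all $n$,
\begin{equation}\label{eq:test}
\Bigl|\int\chi_n(z)\,e^{-i\lambda\be\cdot z}\rho[\varphi;\varphi_\lambda](z)\,dz\Bigr|\geq2 .
\end{equation}

We claim that $\|A\varphi\|+\|A\varphi_\lambda\|\leq C\lambda$. In the first case, this is clear. In the second, let $u(s)=\cE^\delta(s;t)\varphi_\lambda$. By Lemma~\ref{l:prop}, $\|\nabla u\|\leq C\|u\|^{1/2}\|u\|_2^{1/2}\leq C\lambda$. Since $(i\partial_s-H^\delta(s))(xu)=2\nabla u$, we get $\|xu(0)\|\leq C\lambda$, and we let $\delta\to0$. The same argument applies to $\varphi$.

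Let $\Pi$ be the spectral projection of $A$ on $[0;C_2\lambda]$. By the claim, $\|(1-\Pi)\varphi\|+\|(1-\Pi)\varphi_\lambda\|\leq C/C_2$. If the constant $C_2$ is large, the left hand side of \eqref{eq:test} thus remains at least $1$ when $\varphi$ and $\varphi_\lambda$ are replaced by $\Pi\varphi$ and $\Pi\varphi_\lambda$. Integrating by parts $n$ times and using \eqref{eq:polar}, we obtain
\[1\leq C\,(Cn/\lambda)^n\,\varpi(C_2\lambda)^2 .\]
We choose for $n$ the integer part of $\lambda/(2C)$. Then $\varpi(C_2\lambda)\geq ce^{c\lambda}$ for all large $\lambda$, which contradicts the assumption on $\varpi$. \cqfd

\section{Extensions.}\label{s:ext}

The parameter $\lambda$ in Propositions~\ref{p:ell} and~\ref{p:iter} may be taken much larger than $p$. This shows what remains true under weaker decay. The method also applies to other reduced quantities, such as the kinetic energy density and the on-top pair density,
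\begin{equation}\label{eq:other}
z\mapsto\sum_\iota\int|\nabla_z\psi_\iota(z;y)|^2\,dy\qquad\text{and}\qquad z\mapsto\sum_\iota\int|\psi_\iota(z;z;y)|^2\,dy .
\end{equation}

\begin{theorem}\label{th:ext}
Let $s\geq1$. Replace the weights in Theorems~\ref{th:static} and~\ref{th:dyn} by $\exp(a|H|^{1/(2s)})$ and $\exp(a|x|^{1/s})$, respectively. Then their conclusions hold with the Gevrey class $s$ in place of real analyticity. Moreover, for the states in these conclusions, the functions \eqref{eq:other} are of Gevrey class $s$ away from the nuclei. In particular, they are real analytic there if $s=1$.
\end{theorem}

\Pf We repeat the two proofs with the new weights and with $\lambda=\Lambda p^s$. For $b>0$ and $\varrho\geq0$, we have $\langle\varrho/\lambda\rangle^{3p}\leq C^p\exp(b\varrho^{1/s})$. We use this with $\varrho=\sqrt{|H^\delta|}$ in Proposition~\ref{p:ell}, or with $\varrho=|x|$ in \eqref{eq:master}. We obtain \eqref{eq:tw}, and then \eqref{eq:L1}, with $|\alpha|!^s$ in place of $|\alpha|!$. For $m=1$, the twist translates the functions \eqref{eq:other} on $B(z_1;r_0)$. Their $\rL^1$ norms are controlled by the norm of $\cW_1$ and by \eqref{eq:sob} in the variable $x_1-x_2$, respectively. So the proof of Lemma~\ref{l:red} applies to them. \cqfd

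\begin{remark}\label{r:laser}
One may add to $H(t)$ a homogeneous electric field $\sum_j\mathbf F(t)\cdot x_j$. Let $\mathbf r''=-2\mathbf F$ with $\mathbf r(0)=\mathbf r'(0)=0$. The translation of all electrons by $\mathbf r(t)$, combined with a phase factor that is affine in $x$, removes the field. It replaces $R_\ell(t)$ by $R_\ell(t)-\mathbf r(t)$ and $v$ by $v(t;\cdot+\mathbf r(t))$. Hence Theorem~\ref{th:dyn} holds for fields $\mathbf F$ of Gevrey class $2$. By Theorem~\ref{th:gevrey}, it fails for some fields of any Gevrey class $\sigma>2$, even when the nuclei are at rest.
\end{remark}

\begin{remark}\label{r:spin}
Theorems~\ref{th:static}, \ref{th:dyn} and~\ref{th:ext} assume no permutation symmetry. They thus cover the spin-summed reductions of electrons with spin, by listing the spin components among the $\psi_\iota$. On the other hand, Theorem~\ref{th:dyn} relies on the escape of fast electrons to infinity, and we make no claim about the torus.
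\end{remark}

\appendix
\section{Auxiliary computations.}\label{app}

\Pfof{Lemma~\ref{l:prop}} We define $\phi_1$ by \eqref{eq:phi}, where $6r_0$ now only has to be smaller than the minimal distance of the nuclei. Let $F=H^\delta(t)-A_{\phi_1}$. By Hardy's inequality, $\|F\varphi\|+\|\varphi\|$ is equivalent to $\|\varphi\|_2$, uniformly in $\delta$ and $t$. By \eqref{eq:virial}, $\dot F$ is the sum of a second order operator with bounded coefficients and of the function $\partial_tV^\delta+\nabla\Phi_1\cdot\nabla V^\delta$. This function is $O(\Upsilon)$, because $\nabla\phi_1$ is Lipschitz and equals $R_\ell'(t)$ at $R_\ell(t)$. For a Schwartz solution $u$ of the regularized equation, we thus have
\[\|SFu\|=\|\dot Fu\|\leq C\bigl(\|Fu\|+\|u\|\bigr).\]
Gronwall's lemma gives the uniform bound on $\cW_2$, with the stated dependence.

By scaling, $\|c_\delta-|\cdot|^{-1}\|_{\rL^2(\R^3)}=C\delta^{1/2}$. So \eqref{eq:sob}, used in suitable linear coordinates, gives $\|(H^\delta(t)-H(t))\varphi\|\leq C\delta^{1/2}\|\varphi\|_2$. By Duhamel's formula, for $\psi\in\cW_2$, $\cE^\delta(t;s)\psi$ converges in $\cW_0$, uniformly in $(t;s)$. The limit is a solution with the stated regularity. Strong convergence on $\cW_0$ follows by density. The limit is unitary, since the inverses $\cE^\delta(s;t)$ converge too. Uniqueness follows from the conservation of the norm. \cqfd

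\Pfof{Lemma~\ref{l:comm}} For a function $W$, we have $[Y,W]=it(XW)$. By \eqref{eq:P1}, we can thus write $P_l=\sum_jQ_l(t;x_j;D_j)+V_l$, where the $Q_l$ are one-electron operators and
\begin{equation}\label{eq:Vl}
V_0=V^\delta,\qquad V_1=i(X+2)V_0,\qquad V_{l+1}=it(X+3)V_l\quad(l\geq1).
\end{equation}

\emph{The one-electron parts.} By (a), $Q_1$ is a second order operator in $z$ whose coefficients are of Gevrey class $2$ and vanish for $|z|\geq2r_1$. The operator $Y$ is of first order, and its coefficient of $\partial_t$ depends only on $t$. So each $Q_l$ is a second order operator in $z$ with the same support property. The coefficients of $Q_{l+1}$ are obtained from those of $Q_l$ by one fixed first order matrix operator in $(t;z)$, whose coefficients are of Gevrey class $2$. By Lemma~\ref{l:gev}, the coefficients of $Q_l$ and their first derivatives are bounded by $C^l\,l!^2$. Because of their compact support, $\sum_jQ_l(t;x_j;D_j)$ has size at most $C^l\,l!^2$.

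By (c), for $t$ close to $T$, we have $Q_l=b_l(t)\Delta_z$ on the balls $B(z_q;3r_0)$, with $|b_l|\leq C^l\,l!^2$. At $t=T$, the coefficients of $e^{-i\phi/2T}Q_le^{i\phi/2T}-b_l\Delta_z$ are thus bounded by $C^l\,l!^2$ and vanish on these balls. This operator therefore commutes with $\su_h$. For the same reason, $\Xi$ commutes with $U_h$ at $t=T$. Since $U_h\Delta U_h^{-1}$ is holomorphic, all these parts of $\cK_l$ have the extensions required in Definition~\ref{d:adm}.

\emph{The potential parts.} Let $V_l^h$ be defined by the recursion \eqref{eq:Vl}, starting from $V_0^h=V^\delta(t;f_h(x_1);\dots;f_h(x_N))$. For real $h$ and $t$ close to $T$, (c) gives $df_h\nabla\phi=(\nabla\phi)\circ f_h$. So $X$ commutes with the substitution, and $V_l^h=U_hV_lU_h^{-1}$. We shall show that, away from collisions,
\begin{equation}\label{eq:Vh}
|V_l^h|\leq C^{l+1}\,l!^2\,\Upsilon\qquad(l\geq0)
\end{equation}
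in two cases: for $h=0$ and all $t$, and for $t=T$ and $h$ in a fixed complex polydisc, on which $V_l^h$ is holomorphic. This will finish the proof. Indeed, by Hardy's inequality, $\Upsilon$ is bounded from $\cW_1$ to $\cW_0$. This gives the remaining holomorphic extensions, and also the elliptic bounds for $\cK_0$ and $H^\delta(T)$.

Consider first the function $c_\delta(f_h(z)-f_h(z'))$, on which $X$ acts as $t\partial_t+\nabla\phi(t;z)\cdot\nabla_z+\nabla\phi(t;z')\cdot\nabla_{z'}$. We fix a point $(t_*;z_*;z_*')$ with $z_*\neq z_*'$ and, by symmetry, $|z_*'|\leq|z_*|$. With $d=|z_*-z_*'|$ and $s=\langle z_*'\rangle$, we use the coordinates
\[t,\qquad\eta=z'/s,\qquad\zeta=(z-z')/d .\]
At the base point, $|\eta|\leq1$ and $|\zeta|=1$. Let $\beta(t;z)$ be one of the functions $\tau_q(z)$ or $\nabla\phi(t;z)-z$, all of which vanish for $|z|\geq2r_1$. We claim that, in these coordinates,
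\begin{equation}\label{eq:quot}
s^{-1}\beta(t;z')\qquad\text{and}\qquad d^{-1}\bigl(\beta(t;z)-\beta(t;z')\bigr)
\end{equation}
are $B$-regular at the base point, with $B$ independent of that point. The first function vanishes nearby unless $s\leq\langle2r_1\rangle$, which settles this case. For the second, suppose that $|z_*|\leq2r_1+1$. Then $d$ and $s$ are bounded, and the function equals $\int_0^1(d_z\beta)(t;s\eta+\theta d\zeta)\,\zeta\,\mathrm d\theta$. If instead $|z_*|>2r_1+1$, then $\beta(t;z)$ vanishes nearby. So does $\beta(t;z')$, unless $|z_*'|\leq2r_1$, in which case $d\geq1$ and $s$ is bounded. This proves the claim.

For $\beta=\nabla\phi-z$, the coefficients of $\nabla_\eta$ and $\nabla_\zeta$ in $X$ are the two functions \eqref{eq:quot} plus $\eta$ and $\zeta$, respectively. They are thus uniformly regular. Moreover,
\[d\cdot c_\delta\bigl(f_h(z)-f_h(z')\bigr)=c_{\delta/d}\Bigl(\zeta+\sum_q\frac{\tau_q(z)-\tau_q(z')}d\,h_q\Bigr).\]
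For every $\delta'>0$, the function $c_{\delta'}$ extends holomorphically to the complex ball of radius $1/4$ about any real unit vector, and it is bounded by $2$ there. For complex $h$ in a small fixed polydisc, the argument on the right, taken at the base point, lies within $1/8$ of such a vector. By Lemma~\ref{l:gev}, the right hand side is uniformly regular, and $l$ steps of the recursion \eqref{eq:Vl} applied to $c_\delta(f_h(z)-f_h(z'))$ give a function bounded by $C^{l+1}l!^2|z-z'|^{-1}$. This function is holomorphic in $h$. This treats the repulsion of the electrons.

By (b), $X$ is tangent to the set $\{z'=R_\ell(t)\}$. Also, $f_h(R_\ell(t))=R_\ell(t)$ if $h=0$ or if $t$ is close to $T$. The bound for the nuclear terms thus follows by restriction to this set.

It remains to treat $v(t;f_h(z'))$, for which we use the coordinates $(t;\eta)$. By \eqref{eq:G}, the function $v(t;s\eta)$ extends holomorphically in $\eta$ to a complex ball of fixed radius about $z_*'/s$, and it is uniformly regular at the points of this ball. By the claim, $s^{-1}f_h(z')=\eta+\sum_qs^{-1}\tau_q(z')h_q$ is uniformly regular too. Lemma~\ref{l:gev} gives the bound $C^{l+1}l!^2$ for this term, and \eqref{eq:Vh} follows. \cqfd

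\end{document}
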